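\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[compact,small]{titlesec}
\usepackage{hyperref}

\newcommand{\X}{\mathbf{X}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\EE}{\mathbb{E}}

\titlelabel{\thetitle. }

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Excessive functions of diffusion spiders:\\ a short proof of the formulas for the representing measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
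Lempa, Mordecki and Salminen expressed the representing measure of an excessive function of a diffusion spider in terms of the one-sided derivatives of the function. We give a short, self-contained proof of their result. By Fubini's theorem, the excessive function divided by the decreasing fundamental solution is an indefinite integral of the tail of the measure, and all the formulas follow from this identity. The Green kernel and the existence and uniqueness of the measure are derived as well, without excursion theory or the general Martin representation theorem.
\end{abstract}

\section{Introduction}

Diffusions on star shaped graphs go back to Walsh \cite{Walsh}. Barlow, Pitman and Yor \cite{BPY} constructed his Brownian motion from its semigroup, and remarked that the radial Brownian motion can be replaced by other diffusions. With finitely many rays, the resulting process is called a \emph{diffusion spider}. For more general graphs, see Freidlin and Wentzell \cite{FW}.

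Excessive functions of linear diffusions have two classical descriptions. In the first, a function is divided by one fundamental solution and regarded as a concave function of the ratio of the two solutions, see Dynkin \cite{Dynkin} and Dayanik and Karatzas \cite{DK}. Concavity on the rays, together with an inequality at the vertex, is used for Walsh processes by Fitzsimmons and Kuter \cite{FK}, Karatzas and Yan \cite{KY}, and Bayraktar and Zhang \cite{BZ}. The second description is the Martin representation. Its measure was computed by Salminen \cite{Salminen}, see also Salminen and Ta \cite[Theorem 2.4]{ST}.

The main result of Lempa, Mordecki and Salminen \cite[Theorems 2--4]{LMS} is the computation of this measure for a diffusion spider. Their proof, the only one known to us, has three stages. The Green kernel is found from the It\^o excursion law and a formula of Rogers \cite{Rogers}. The representing measure is supplied by the theory of Kunita and Watanabe \cite{KW}. The representation is then split into parts and the difference quotients are estimated. This is done separately at the vertex, on a leg, and for a reference point other than the vertex.

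In this paper all three stages are shortened. The Green kernel is the Laplace transform of the formula that defines the process. The measure exists because the Martin kernel is continuous on a compact star. Most importantly, the three computations are replaced by the single identity
\[
\frac{f(x,i)}{\varphi(x)}=f(\0)+\frac{c_r}{p_i}\int_0^x\sigma\big((z,\infty],i\big)\,d\Big(\frac{\psi^\partial}{\varphi}\Big)(z),
\]
where $f$ is the excessive function, $\sigma$ is its measure, and the other symbols are introduced below. The identity gives the right and left derivatives at once, at the vertex and on the legs, with no remainder terms to estimate. It also gives the uniqueness of $\sigma$. A change of the reference point then requires only algebra. Concavity and the inequality at the vertex come out as consequences, so the optional stopping arguments used for them in \cite{BZ} are not needed either.

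The tools are classical. The coordinates $\psi^\partial/\varphi$ and $f/\varphi$ are those of \cite{Dynkin,DK}. That a Martin kernel on a tree is governed by the point where two paths separate is familiar from Cartier \cite{Cartier}; see Evans \cite{Evans} for Martin representations on real trees. The existence proof combines the standard approximation by potentials \cite[Chapter II]{BG} with Martin's compactness argument \cite{Martin}, and is written out in full. Apart from measure theory, we take for granted only the definition of the process and the textbook facts listed in Section \ref{L}.

The spider is defined in Section \ref{S}, and the facts on linear diffusions are collected in Section \ref{L}. Section \ref{GR} treats the Green and Martin kernels. The main result is stated and proved in Section \ref{EX}, as Theorems \ref{T1} and \ref{T2}.

\section{Definition of a diffusion spider}\label{S}

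Let $X$ be a regular recurrent diffusion on $[0,\infty)$ for which $0$ is a regular reflecting boundary and $+\infty$ is natural. We write $H_0$ for its first hitting time of $0$. Fix positive numbers $p_1,\dots,p_n$ with sum one.

The state space $\Gamma$ consists of $n$ copies of $[0,\infty)$, the legs, joined at the origin $\0$. Joining $n$ copies of $[0,\infty]$ in the same way gives a compact metrizable space $\bar\Gamma\supset\Gamma$. Points are written $\x=(x,i)$ and $\y=(y,k)$, where the second coordinate is the number of the leg and $(0,i)=\0$ for every $i$.

The diffusion spider $\X$ is the continuous strong Markov process on $\Gamma$ with the transition function of \cite{BPY}: for bounded Borel $h$,
\begin{equation}\label{def}
\EE_{(x,i)}\,h(\X_t)=\EE_x\big(h(X_t,i);\,t<H_0\big)+\sum_{k=1}^np_k\,\EE_x\big(h(X_t,k);\,t\geq H_0\big).
\end{equation}
Thus the distance to $\0$ moves as $X$. Once $\0$ has been visited, the leg occupied at time $t$ is $k$ with probability $p_k$, independently of that distance. This is the process considered in \cite[Section 2]{LMS}.

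\section{Preliminaries for linear diffusions}\label{L}

Let $S$ be the scale function and $m$ the speed measure of $X$, with $m(\{0\})=0$ as in \cite{LMS}. One-sided scale derivatives are denoted by
\[
v^\pm(x):=\lim_{\delta\downarrow0}\frac{v(x\pm\delta)-v(x)}{S(x\pm\delta)-S(x)}.
\]
Every formula containing $\pm$ is meant for $x\geq0$ with the upper sign and for $x>0$ with the lower sign. For functions on $\Gamma$ these derivatives are taken along a leg.

Fix $r>0$. Let $\varphi$ and $\psi$ be the decreasing and the increasing fundamental solution of $\frac{d}{dm}\frac{d}{dS}v=rv$ for $X$. Let $\psi^\partial$ be the increasing one for $X$ killed at $0$. These functions are continuous, are positive on $(0,\infty)$, and have finite one-sided scale derivatives. They are normalized so that
\[
\varphi(0)=\psi(0)=1,\qquad \psi^+(0)=0,\qquad \psi^\partial(0)=0,\qquad(\psi^\partial)^+(0)=1.
\]
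We use the following facts, see \cite[Chapter II]{BS}.
\begin{itemize}
\item[(a)] $\EE_x(e^{-rH_0})=\varphi(x)$.
\item[(b)] The Wronskians are positive constants:
\[
\psi^\pm\varphi-\psi\varphi^\pm=c_r:=-\varphi^+(0),\qquad (\psi^\partial)^\pm\varphi-\psi^\partial\varphi^\pm=1.
\]
\item[(c)] The resolvent densities, with respect to $m$, of $X$ and of $X$ killed at $0$ are
\[
g_r(x,y)=c_r^{-1}\psi(x\wedge y)\varphi(x\vee y),\qquad g^\partial_r(x,y)=\psi^\partial(x\wedge y)\varphi(x\vee y).
\]
\end{itemize}
Put $F:=\psi^\partial/\varphi$. This function is continuous and strictly increasing, and $F(0)=0$. By (b) and (c),
\begin{equation}\label{F}
F^\pm=\frac1{\varphi^2},\qquad g_r^\partial(x,y)=\varphi(x)\varphi(y)F(x\wedge y),\qquad g_r(0,y)=\frac{\varphi(y)}{c_r}.
\end{equation}
In \cite{LMS} it is also assumed that $\varphi$ and $\psi^\partial$ are differentiable with respect to $S$. We do not need this.

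\section{Green kernel}\label{GR}

Introduce
\[
Q_th(\x):=e^{-rt}\,\EE_\x h(\X_t),\qquad \G_rh:=\int_0^\infty Q_th\,dt,\qquad \mm(dy,k):=p_k\,m(dy).
\]
For $\x=(x,i)\in\Gamma$ and $\y=(y,k)\in\bar\Gamma$, let $\x\wedge\y$ be the length of the common part of the paths from $\0$ to $\x$ and to $\y$. That is, $\x\wedge\y=x\wedge y$ if $i=k$, and $\x\wedge\y=0$ otherwise.

\begin{proposition}\label{green}
The kernel $\G_r$ has the following density with respect to $\mm$:
\[
\g_r(\x,\y)=\varphi(x)\varphi(y)\Big(\frac1{c_r}+\frac{F(\x\wedge\y)}{p_i}\Big).
\]
\end{proposition}

\begin{proof}
Take the Laplace transform of \eqref{def}. In the second term use the strong Markov property of $X$ at $H_0$, together with (a). This gives
\[
\G_rh(x,i)=\int g_r^\partial(x,y)h(y,i)\,m(dy)+\varphi(x)\sum_{k=1}^np_k\int g_r(0,y)h(y,k)\,m(dy).
\]
Now insert \eqref{F}.
\end{proof}

This is the kernel of \cite[Theorem 1]{LMS}, written in one line. The Martin kernel $\g_r(\x,\y)/\g_r(\0,\y)$ is therefore
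\begin{equation}\label{martin}
\uu(\x;\y):=\varphi(x)\Big(1+\frac{c_r}{p_i}F(\x\wedge\y)\Big).
\end{equation}
For fixed $\x\in\Gamma$, the right hand side is defined and continuous for all $\y\in\bar\Gamma$, and it is at least $\varphi(x)>0$. We use \eqref{martin} as the definition of $\uu$ also at the end points $\y=(\infty,k)$.

\section{Excessive functions}\label{EX}

A Borel function $f\colon\Gamma\to[0,\infty]$ is $r$-\emph{excessive} if $Q_tf\leq f$ for all $t>0$ and $Q_tf\to f$ pointwise as $t\downarrow0$. For a finite measure $\sigma$ on $\bar\Gamma$ we write
\[
U\sigma(\x):=\int_{\bar\Gamma}\uu(\x;\y)\,\sigma(d\y),\qquad \x\in\Gamma,
\]
and we say that $\sigma$ \emph{represents} $f$ if $f=U\sigma$.

\begin{lemma}\label{exist}
Every $r$-excessive function $f\not\equiv+\infty$ is represented by a finite measure.
\end{lemma}

\begin{proof}
Let $f_j:=f\wedge j$. Then $Q_tf_j\leq f_j$, so $t\mapsto Q_tf_j$ is non-increasing, and $h_j:=j(f_j-Q_{1/j}f_j)$ is bounded and non-negative. By the semigroup property, $\G_rh_j=j\int_0^{1/j}Q_sf_j\,ds$. Hence
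\[
Q_tf_j\leq\G_rh_j\leq f\qquad\text{for } j\geq1/t.
\]
Letting $j\to\infty$ and then $t\downarrow0$ shows that $\G_rh_j\to f$ pointwise.

By Proposition \ref{green}, $\G_rh_j=U\sigma_j$ with $\sigma_j(d\y):=\g_r(\0,\y)h_j(\y)\,\mm(d\y)$. The masses of these measures are bounded, because $\varphi(x)\sigma_j(\bar\Gamma)\leq U\sigma_j(\x)\leq f(\x)$ and $f$ is finite at some $\x$. As $\bar\Gamma$ is compact, a subsequence converges weakly to a finite measure $\sigma$. Each $\uu(\x;\cdot)$ is continuous, so $f=U\sigma$.
\end{proof}

The formulas concern the parts of a leg that lie beyond a given point,
\[
B^+_{x,i}:=\{(y,i)\colon x<y\leq\infty\},\qquad B^-_{x,i}:=\{(y,i)\colon x\leq y\leq\infty\}.
\]
The next lemma is the identity announced in the introduction.

\begin{lemma}\label{key}
If $\sigma$ is a finite measure on $\bar\Gamma$ and $f=U\sigma$, then
\begin{equation}\label{identity}
\frac{f(x,i)}{\varphi(x)}=\sigma(\bar\Gamma)+\frac{c_r}{p_i}\int_0^x\sigma(B^+_{z,i})\,dF(z),\qquad (x,i)\in\Gamma.
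\end{equation}
In particular, $f$ is finite and continuous, and $f(\0)=\sigma(\bar\Gamma)$.
\end{lemma}

\begin{proof}
We have $F(\x\wedge\y)=\int_0^x\mathbf 1\{\y\in B^+_{z,i}\}\,dF(z)$. Substitute this in \eqref{martin} and apply Fubini's theorem.
\end{proof}

We come to the main result. The first theorem has the origin as the reference point, and contains Theorems 2 and 3 of \cite{LMS}.

\begin{theorem}\label{T1}
Let $f\not\equiv+\infty$ be $r$-excessive. Then $f$ is represented by exactly one finite measure $\sigma$ on $\bar\Gamma$, which is a probability measure if $f(\0)=1$. The derivatives $f^\pm(x,i)$ exist and are finite, and
\begin{align}
\sigma(B^\pm_{x,i})&=\frac{p_i}{c_r}\big(f^\pm(x,i)\varphi(x)-\varphi^\pm(x)f(x,i)\big),\label{tail}\\
\sigma(\{\0\})&=-\frac1{c_r}\sum_{i=1}^np_if^+(0,i).\label{vertex}
\end{align}
At every $x>0$ where $\varphi$ is differentiable with respect to $S$,
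\begin{equation}\label{atom}
\sigma(\{(x,i)\})=\frac{p_i}{c_r}\,\varphi(x)\big(f^-(x,i)-f^+(x,i)\big).
\end{equation}
In particular, $f^+(x,i)\leq f^-(x,i)$ at such points, and the gluing condition $\sum_ip_if^+(0,i)\leq0$ holds.
\end{theorem}

\begin{proof}
A representing measure exists by Lemma \ref{exist}; let $\sigma$ be any one. The integrand in \eqref{identity} is monotone, with right limit $\sigma(B^+_{x,i})$ and left limit $\sigma(B^-_{x,i})$ at $z=x$. These limits are therefore the one-sided derivatives of the integral with respect to $F$. Since $F^\pm=1/\varphi^2$, we obtain
\[
\Big(\frac f\varphi\Big)^{\pm}(x,i)=\frac{c_r}{p_i}\,\frac{\sigma(B^\pm_{x,i})}{\varphi(x)^2}.
\]
Thus $f=\varphi\cdot(f/\varphi)$ has one-sided derivatives, and the quotient rule gives \eqref{tail}.

The total mass $\sigma(\bar\Gamma)=f(\0)$ and the values $\sigma(B^+_{x,i})$ determine $\sigma$, which proves uniqueness. Subtracting the two versions of \eqref{tail} gives \eqref{atom}. Finally, \eqref{tail} at $x=0$ yields
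\[
\sigma(\{\0\})=f(\0)-\sum_{i=1}^n\sigma(B^+_{0,i})=f(\0)-\sum_{i=1}^n\frac{p_i}{c_r}\big(f^+(0,i)+c_rf(\0)\big),
\]
and this is \eqref{vertex}.
\end{proof}

The second theorem allows any reference point $\x_o=(x_o,i_o)\in\Gamma$, and contains Theorem 4 of \cite{LMS}. The relevant kernel is now $\g_r(\x,\y)/\g_r(\x_o,\y)=\uu(\x;\y)/\uu(\x_o;\y)$, where the right hand side is the continuous extension to $\y\in\bar\Gamma$. In the notation of \cite{LMS}, let
\[
\tilde\psi(x,i):=\frac{\psi^\partial(x)}{p_i}+\frac{\varphi(x)}{c_r}.
\]
From \eqref{martin} and (b), respectively, we have
\begin{gather}
\uu((x,i);(y,i))=c_r\tilde\psi(x,i)\qquad\text{for } x\leq y\leq\infty,\label{beyond}\\
1+p_i\,\tilde\psi(x,i)\,\varphi^\pm(x)=p_i\,\tilde\psi^\pm(x,i)\,\varphi(x).\label{wronski}
\end{gather}

\begin{theorem}\label{T2}
Let $f$ be $r$-excessive with $f(\x_o)=1$. There is exactly one probability measure $\sigma_{\x_o}$ on $\bar\Gamma$ such that
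\begin{equation}\label{repo}
f(\x)=\int_{\bar\Gamma}\frac{\uu(\x;\y)}{\uu(\x_o;\y)}\,\sigma_{\x_o}(d\y),\qquad\x\in\Gamma.
\end{equation}
For $\x=(x,i_o)$ it satisfies
\begin{align}
\sigma_{\x_o}(B^\pm_{x,i_o})&=p_{i_o}\tilde\psi(\x_o)\big(f^\pm(\x)\varphi(x)-\varphi^\pm(x)f(\x)\big),&&x\geq x_o,\label{out}\\
\sigma_{\x_o}(\bar\Gamma\setminus B^\pm_{x,i_o})&=p_{i_o}\varphi(x_o)\big(f(\x)\tilde\psi^\pm(\x)-f^\pm(\x)\tilde\psi(\x)\big),&&x\leq x_o.\label{in}
\end{align}
\end{theorem}

\begin{proof}
Let $\sigma$ be the measure of Theorem \ref{T1}. The function $\uu(\x_o;\cdot)$ is bounded and bounded away from zero. Hence a finite measure satisfies \eqref{repo} if and only if it equals
\[
\sigma_{\x_o}(d\y):=\uu(\x_o;\y)\,\sigma(d\y),
\]
and this measure has mass $f(\x_o)=1$. Write $B:=B^\pm_{x,i_o}$.

If $x\geq x_o$, then $\uu(\x_o;\cdot)=c_r\tilde\psi(\x_o)$ on $B$ by \eqref{beyond}. So \eqref{out} is \eqref{tail} multiplied by this constant.

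If $x\leq x_o$, then $\x_o\wedge\y=\x\wedge\y$ for $\y\notin B$, so that $\uu(\x_o;\y)=\uu(\x;\y)\varphi(x_o)/\varphi(x)$ for such $\y$. Using $f=U\sigma$ and \eqref{beyond},
\[
\sigma_{\x_o}(\bar\Gamma\setminus B)=\frac{\varphi(x_o)}{\varphi(x)}\int_{\bar\Gamma\setminus B}\uu(\x;\y)\,\sigma(d\y)=\frac{\varphi(x_o)}{\varphi(x)}\big(f(\x)-c_r\tilde\psi(\x)\,\sigma(B)\big).
\]
By \eqref{tail} and \eqref{wronski}, the last bracket equals $p_{i_o}\varphi(x)\big(f(\x)\tilde\psi^\pm(\x)-f^\pm(\x)\tilde\psi(\x)\big)$. This proves \eqref{in}.
\end{proof}

\begin{remark}\label{compare}
The formulas in \cite{LMS} are \eqref{vertex}, \eqref{atom}, the upper sign in \eqref{tail} and \eqref{out}, and the lower sign in \eqref{in}. Three details of the arXiv version should be noted in a comparison.
\begin{itemize}
\item[(i)] The intervals written there as $(x,\infty)$ must include the end point of the leg, as they do in the Martin representation stated in that paper.
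\item[(ii)] In the formula for $\sigma(\{x\},i)$ in Theorem 3 there, $\varphi(x)$ is misprinted in the denominator. Theorem 2 there has the correct form, which is \eqref{atom}.
\item[(iii)] Theorem 4 there admits $x=0$, where a leg has no left derivative. This case is covered by \eqref{in} with the upper sign.
\end{itemize}
\end{remark}

The proof of the main result is complete. We add the converse of Lemma \ref{exist}, which was not used above. It shows that every finite measure occurs in Theorem \ref{T1}.

\begin{proposition}\label{converse}
For every finite measure $\sigma$ on $\bar\Gamma$, the function $U\sigma$ is $r$-excessive.
\end{proposition}

\begin{proof}
Let $\y=(y,k)$ with $0<y<\infty$. Take for $h_j$ the indicator of the $1/j$-neighbourhood of $\y$, scaled so that $\g_r(\0,\cdot)h_j\,\mm$ has mass one. Then $\G_rh_j\to\uu(\cdot\,;\y)$ by the continuity of $\uu(\x;\cdot)$. Since $Q_t\G_rh_j\leq\G_rh_j$, Fatou's lemma gives $Q_t\uu(\cdot\,;\y)\leq\uu(\cdot\,;\y)$. The same lemma extends this inequality to all $\y\in\bar\Gamma$, and integration gives $Q_tU\sigma\leq U\sigma$. Both $U\sigma$ and the paths of $\X$ are continuous, so Fatou's lemma also yields $\liminf_{t\downarrow0}Q_tU\sigma\geq U\sigma$.
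\end{proof}

\begin{example}
For the Brownian spider put $\theta:=\sqrt{2r}$. Then $S(x)=x$, $\varphi(x)=e^{-\theta x}$, $c_r=\theta$ and $F(x)=(e^{2\theta x}-1)/(2\theta)$. Formula \eqref{tail} becomes
\[
\sigma(B^\pm_{x,i})=p_i\,e^{-\theta x}\big(f(x,i)+\theta^{-1}f^\pm(x,i)\big).
\]
Take $f=\uu(\cdot\,;(y,i))$, whose measure is the unit mass at $(y,i)$. The right hand side equals one for $x<y$ and zero for $x>y$. The choice $y=\infty$ illustrates Remark \ref{compare}(i). For $0<y<\infty$ we find $f^-(y,i)-f^+(y,i)=\theta e^{\theta y}/p_i$, in agreement with \eqref{atom} and Remark \ref{compare}(ii).
\end{example}

\end{document}
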